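\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[vmargin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand\st{\mathrm{st}}
\newcommand\hyper{\mathrm{hyper}}
\newcommand\forallst{\forall^{\mathrm{st}}}
\newcommand\existst{\exists^{\mathrm{st}}}
\newcommand\EHA{\mathrm{E\text{-}HA}^{\omega*}}
\newcommand\EPA{\mathrm{E\text{-}PA}^{\omega*}}
\newcommand\HA{\mathrm{HA}}
\newcommand\EL{\mathrm{EL}}
\newcommand\BB{\mathrm{B}}
\newcommand\TT{\mathrm{T}}
\newcommand\OS{\mathsf{OS}^*}
\newcommand\US{\mathsf{US}^*}
\newcommand\SP{\mathsf{SP}}
\newcommand\TP{\mathsf{TP}}
\newcommand\LLPO{\mathsf{LLPO}}
\newcommand\MP{\mathsf{MP}}
\newcommand\WKL{\mathsf{WKL}}
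\newcommand\DD{\mathcal{D}}
\newcommand\wk{\vdash^{*}}
\newcommand\dom{\operatorname{dom}}

\begin{document}
\title{The standard content of \\ constructive nonstandard analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-20pt}
\begin{abstract}
\noindent
Hadzihasanovic and van den Berg observed that, in constructive nonstandard arithmetic, overspill makes the standard objects obey the lesser limited principle of omniscience, and underspill makes them obey Markov's principle. We prove that these principles account for everything the two together prove about standard objects, for sentences of arbitrary complexity in all finite types, and over an arbitrary internal theory. In the same sense, the standard part principle is exactly a form of weak K\"onig's lemma, and transfer for a class of formulae amounts to relativising the three principles to that class. We also axiomatise the standard consequences of the full nonstandard Dialectica system.

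It follows that the fragments of transfer match the semi-classical hierarchy of arithmetic level by level, and that the first order part of intuitionistic analysis with weak K\"onig's lemma is Heyting arithmetic with the lesser limited principle of omniscience. Without herbrandisation, overspill has no nonconstructive standard consequences, even if the internal logic is classical. Finally, we determine the arithmetical content of underspill alone, and show that overspill and underspill are independent.
\end{abstract}
\tableofcontents

\section{Introduction}

A nonstandard system contains two copies of mathematics. In the \emph{internal} one, quantifiers range over all objects; in the \emph{standard} one, they range over the objects we set out to study. In Nelson's internal set theory \cite{nelson}, the transfer axiom makes the two copies satisfy the same sentences. That axiom is not available to a constructivist, for it implies the excluded middle \cite{mp,ah}; so the two copies come apart, and there are two conservation problems to solve.

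The internal problem is well understood. The sheaf models of Moerdijk and Palmgren \cite{moerdijk,mp,palmgren}, the forcing of Avigad and Helzner \cite{ah}, and the nonstandard Dialectica interpretation of van den Berg, Briseid and Safarik \cite{bbs} all show that nonstandard principles add no internal theorems to intuitionistic arithmetic. But an argument with infinitesimals usually ends with a statement about \emph{standard} objects, and here something is added. Hadzihasanovic and van den Berg \cite{hb} isolated two principles, sequence overspill $\OS$ and sequence underspill $\US$, and showed that they imply standard versions of the lesser limited principle of omniscience $\LLPO$ and of Markov's principle $\MP$. They suggested that classical modes of reasoning can be recovered in this way, and asked how independent the two principles are.

How much classical reasoning is recovered? Term extraction deals with standard sentences of special forms, such as $\forallst\existst$. We give an exact answer for all sentences, in the form of a dictionary.
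\begin{center}
\begin{tabular}{l|l}
nonstandard principle & standard content \\ \hline
overspill & $\LLPO$ \\
underspill, added to overspill & $\MP$ \\
standard parts, added to overspill & weak K\"onig's lemma \\
transfer for a class $\Gamma$, added to overspill & the above, relativised to $\Gamma$ \\
any internal axioms, classical or not & their universal consequences \\
de-herbrandised overspill & nothing
\end{tabular}
\end{center}
That is, a sentence of arithmetic in all finite types has a nonstandard proof from principles on the left, when relativised to standard objects, \emph{if and only if} it has an ordinary intuitionistic proof from the matching principles on the right. The precise statement is Theorem \ref{thm:main}, and its proof takes up Sections \ref{sec:systems} and \ref{sec:forcing}. The last line of the table is the subject of Section \ref{sec:herb}. It shows that $\LLPO$ is precisely the price of herbrandisation, and it gives a faithful version of Lifschitz's proposal \cite{lifschitz} to view constructive mathematics as an extension of classical mathematics. In the same section, we treat the full characteristic system of nonstandard Dialectica.

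In Section \ref{sec:arith}, we descend to first order sentences, where the answers are familiar theories. Overspill gives exactly $\HA+\LLPO$, and overspill with underspill gives $\HA+\LLPO+\MP$, with or without standard parts. Underspill alone gives $\HA+\MP+\neg\neg\LLPO$. Transfer for $\Sigma_n$ and $\Pi_n$ formulae moves the first two answers up $n$ levels in the hierarchy of Akama, Berardi, Hayashi and Kohlenbach \cite{abhk}. We also settle the independence question of \cite{hb}.

Our results have classical relatives. Tanaka \cite{tanaka} and Keisler \cite{keisler} matched weak nonstandard theories with weak K\"onig's lemma; Paris and Kirby \cite{pk} matched partially elementary end extensions with collection; and Harrington showed that weak K\"onig's lemma adds no first order theorems to recursive comprehension \cite[IX.2]{simpson}. These theorems measure induction and set existence, and take classical logic for granted. Here induction is free, and it is the logic that is measured. One by-product is an intuitionistic counterpart of Harrington's theorem, Corollary \ref{cor:harrington}. The intuitionistic conservation results for weak K\"onig's lemma that we know of, such as those in \cite{kohlenbach,ns}, apply to restricted classes of sentences, whereas this one applies to all first order sentences.

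The proof is by forcing. As in \cite{palmgren,ah}, a condition is a partial description of finitely many nonstandard objects; as in the arithmetised completeness theorem, what is required of it is syntactic consistency. We combine this with a notion of cover in the style of Fairtlough and Mendler \cite{fm,bh}. Dense covers in an intuitionistic metatheory go back to Beeson's proof of Goodman's theorem \cite{beeson}. The resulting model leaves the truth of \emph{every} standard sentence unchanged. Its verification is constructive, except at three points, where $\LLPO$, $\MP$ and weak K\"onig's lemma are each used once.

\section{Nonstandard principles and their counterparts} \label{sec:systems}

\subsection{The systems}

We follow the notation of \cite{hb}. The system $\EHA$ is extensional Heyting arithmetic in all finite types, with a type $\sigma^*$ of finite sequences for each type $\sigma$; its classical version is $\EPA$. Only equality at type $0$ is primitive, and $=_\sigma$ is defined extensionally. We count the usual operations on sequences among the constants. Tuples can be coded as single objects by closed terms \cite[1.6.17]{troelstra}, and we will do so without comment.

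\begin{itemize} \item[] \textbf{Notation.} Small Greek letters denote \emph{internal} formulae, those of the language of $\EHA$. We write $x\in s$ for $\exists i<|s|\,(x=s_i)$, and $\forall x\in s\,\varphi(x)$ for $\forall i<|s|\,\varphi(s_i)$; similarly for $\exists$. The sequence $\langle f0,\ldots,f(m-1)\rangle$ is $\bar fm$, and the initial segment of $s$ of length $m$ is $\bar sm$.
\end{itemize}

Throughout, $\TT$ is an extension of $\EHA$ by an arbitrary set of internal sentences. It may be classical, or it may contradict classical logic. The system $\TT_\st$ adds predicates $\st_\sigma$, with axioms stating that they respect equality, hold of closed terms, and are preserved by application; and the external induction schema
\[ \Phi(0)\land\forallst n\,(\Phi(n)\to\Phi(\mathrm Sn))\to\forallst n\,\Phi(n)\;. \]
The logic of $\TT_\st$ is intuitionistic, whatever $\TT$ may say about internal formulae. We write $\varphi^\st$ for the result of restricting all quantifiers of $\varphi$ to standard objects, and $\hyper(s)$ for $\forallst x\,(x\in s)$.

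Let $\Gamma$ be a set of internal formulae closed under subformulae. We consider the principles
\begin{align*}
\OS:&\quad \forallst s\,\theta(s)\to\exists s\,(\hyper(s)\land\theta(s))\;,\\
\US:&\quad \forall s\,(\hyper(s)\to\theta(s))\to\existst s\,\theta(s)\;,\\
\SP:&\quad \forall f:0\to0\,\big(\forall n\,(fn=0\lor fn=1)\to\existst g\,\forallst n\,(fn=gn)\big)\;,\\
\TP(\Gamma):&\quad \forallst x\,(\gamma(x)\leftrightarrow\gamma^\st(x))\qquad\text{for }\gamma\in\Gamma\;.
\end{align*}
In the first two, $s$ has any type $\sigma^*$, and $\theta$ may have arbitrary parameters. In the last, all free variables are shown. The principle $\SP$ says that every point of Cantor space has a standard part.

We will use the following facts from \cite[Section 2]{hb}. Numbers below a standard number are standard; and $\OS$ implies
\begin{align*}
\mathsf I:&\quad \forallst s\,\exists y\,\forall x\in s\,\theta(x,y)\to\exists y\,\forallst x\,\theta(x,y)\;,\\
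\LLPO^\st:&\quad \forallst x,y\,(\theta(x)\lor\xi(y))\to\forallst x\,\theta(x)\lor\forallst y\,\xi(y)\;.
\end{align*}

We now describe the theories on the standard side.

\begin{dfn}
The class $\Delta_0(\Gamma)$ is generated, from equations of type $0$ and substitution instances of formulae in $\Gamma$, by the connectives and bounded number quantifiers. The theory $\BB(\TT,\Gamma)$ has the internal language, intuitionistic logic, and the following axioms:
\begin{itemize}
\item[$\triangleright$] induction, for all formulae;
\item[$\triangleright$] $\gamma\lor\neg\gamma$, for $\gamma\in\Gamma$;
\item[$\triangleright$] the universal closure of each formula in $\Delta_0(\Gamma)$ that is provable in $\TT$.
\end{itemize}
With $A,B\in\Delta_0(\Gamma)$, and variables and parameters of any type, we consider the schemata
\begin{align*}
\LLPO(\Gamma):&\quad \forall x,y\,(A(x)\lor B(y))\to\forall x\,A(x)\lor\forall y\,B(y)\;,\\
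\MP(\Gamma):&\quad \neg\neg\exists x\,A(x)\to\exists x\,A(x)\;,\\
\WKL(\Gamma):&\quad \forall n,t\,\exists s\in2^n\,\forall m\le n\,\forall z\in t\,A(\bar sm,z)\to\exists g\in2^{\mathbb N}\,\forall m,z\,A(\bar gm,z)\;.
\end{align*}
When $\Gamma$ is empty, we write $\BB(\TT)$, $\LLPO^\omega$, $\MP^\omega$ and $\WKL^\omega$.
\end{dfn}

Formulae in $\Delta_0(\Gamma)$ are decidable in $\BB(\TT,\Gamma)$. The theory $\BB(\EHA)$ is a version of Heyting arithmetic in all finite types \emph{without} the extensionality axiom. We cannot assume extensionality here, since standard functions that agree on standard arguments need not be equal. The following will take its place.

\begin{lem}\label{lem:replace}
If $A$ is quantifier-free and $\TT\vdash A\to r=_\sigma s$, then $\BB(\TT,\Gamma)\vdash A\to(\varphi(r)\leftrightarrow\varphi(s))$ for every formula $\varphi$.
\end{lem}
\begin{proof}
For atomic $\varphi$, this is an axiom. The rest is an induction on $\varphi$.
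\end{proof}

\subsection{The dictionary}

\begin{thm}[Standard content]\label{thm:main}
For every internal sentence $\varphi$,
\[ \TT_\st+\TP(\Gamma)+\OS\vdash\varphi^\st\qquad\text{if and only if}\qquad\BB(\TT,\Gamma)+\LLPO(\Gamma)\vdash\varphi\;. \]
The equivalence continues to hold if we add $\US$ on the left and $\MP(\Gamma)$ on the right; or $\SP$ on the left and $\WKL(\Gamma)$ on the right; or both pairs.
\end{thm}

By the deduction theorem, we may also add any set of sentences on the right, and their relativisations on the left. So the theorem applies to a standard world with choice, bar induction, or any other axioms in the language of finite types.

The implication from right to left is a verification, which extends the observations of \cite{hb}. Standard objects are closed under terms, so relativisation preserves intuitionistic deductions, and it is enough to check the axioms.

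\begin{prop}\label{prop:lower}
The system $\TT_\st+\TP(\Gamma)+\OS$ proves the relativised axioms of $\BB(\TT,\Gamma)+\LLPO(\Gamma)$. With $\US$, it proves those of $\MP(\Gamma)$; with $\SP$, those of $\WKL(\Gamma)$.
\end{prop}
\begin{proof}
All parameters are standard in this proof. First, each $\gamma\in\Gamma$ is decidable, by induction on $\gamma$; only the quantifiers need attention. If $\gamma$ is $\forall x\,\delta(x)$, the induction hypothesis gives $\forallst x\,(\delta(x)\lor\neg\gamma)$. By $\LLPO^\st$, either $\neg\gamma$ or $\forallst x\,\delta(x)$, and the latter gives $\gamma$ by transfer. If $\gamma$ is $\exists x\,\delta(x)$, we argue in the same way from $\forallst x\,(\neg\delta(x)\lor\gamma)$.

It follows that every $A\in\Delta_0(\Gamma)$ is decidable, and equivalent to $A^\st$. This gives the second and third groups of axioms of $\BB(\TT,\Gamma)$. The first group is external induction, and $\LLPO(\Gamma)$ relativises to an instance of $\LLPO^\st$.

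Suppose $\neg\neg\existst x\,A(x)$. Then $\hyper(s)$ implies $\neg\neg\exists x\in s\,A(x)$, so by $\US$ the latter holds for some standard $s$. It is now decidable, and we obtain a standard $x$ with $A(x)$.

Finally, assume the relativised premise of $\WKL(\Gamma)$. For each standard finite sequence of pairs $(m,z)$, some binary $f$ satisfies $A(\bar fm,z)$ for all these pairs. By $\mathsf I$, a single binary $f$ does so for all standard pairs. The standard part $g$ of $f$ has $\bar gm=\bar fm$ for standard $m$, and is the required path.
\end{proof}

\section{Forcing with unprovability}\label{sec:forcing}

We turn to the converse. Fix a derivation $\DD$ in one of the nonstandard systems of Theorem \ref{thm:main}. We will define a model of the axioms used in $\DD$, reasoning in $\BB:=\BB(\TT,\Gamma)$, and pointing out each use of a further principle.

\subsection{Stages}

Choose a sublanguage $\mathcal L_\DD$ with finitely many types and constants, which contains everything occurring in $\DD$, zero and successor, and the operations on sequences for each of its sequence types. Let $\Gamma_\DD\subseteq\Gamma$ be the finite set of formulae whose transfer is used. Let $\TT_\DD$ be a finite set of theorems of $\TT$ in $\mathcal L_\DD$ which implies
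\begin{itemize}
\item[$\triangleright$] the internal axioms used in $\DD$;
\item[$\triangleright$] that each $=_\sigma$ is an equivalence relation, respected by application;
\item[$\triangleright$] that $x\in Cxs$, and $x\in s\to x\in Cys$, where $C$ is the prepending operator.
\end{itemize}
Terms and formulae of $\mathcal L_\DD$ are coded by numbers in the usual way.

A \emph{valuation} $v$ assigns, to each of finitely many variables, an object of the same type; it is coded by finitely many sequences. A \emph{$v$-term} is a term with variables in $\dom v$. Since there are finitely many types and constants, the value $t^v$ of a $v$-term is computed, for each type, by a closed term applied to $v$ and to the code of $t$. This term is defined by simultaneous course-of-values recursion.

Quantifiers over the \emph{extensions} of a valuation are read as quantifiers over sequences to be appended to it. The obvious identities, such as $t^w=t^v$ for an extension $w$ of $v$, are provable in $\TT$ under quantifier-free hypotheses; by Lemma \ref{lem:replace}, we may use them freely.

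Consider the formulae $r=_0s$ and $\gamma(t)$, where $\gamma\in\Gamma_\DD$, and $r,s,t$ are $v$-terms or tuples of them. A \emph{$v$-fact} is such a formula which is true of the values of its terms, or the negation of one which is false. Being a $v$-fact is expressed by a formula in $\Delta_0(\Gamma)$.

\begin{dfn}
A \emph{context} is a triple $p=(X,v,\Theta)$, where $X$ is a finite set of variables, $v$ is a valuation with $\dom v\subseteq X$, and $\Theta$ is a finite set of formulae, each internal or of the form $\forallst z\,\theta(z)$. The free variables of $\Theta$ lie in $X$. Terms and formulae with free variables in $X$ are said to be \emph{over} $p$, and the $v$-terms are the \emph{standard terms} of $p$.

A context $q$ \emph{extends} $p$, written $q\sqsubseteq p$, if it is obtained by adding new variables, with or without values, and new formulae.

A \emph{test} for $p$ is an extension $w$ of $v$ to variables outside $X$. For $\xi$ internal and over $p$, we write $p\vdash\xi$ if, for some test $w$, there is a derivation of $\xi$ in intuitionistic predicate logic from
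\begin{itemize}
\item[$\triangleright$] $\TT_\DD$, the $w$-facts, and the internal formulae in $\Theta$;
\item[$\triangleright$] the formulae $\theta(t)$, where $\forallst z\,\theta(z)$ is in $\Theta$ and $t$ is a $w$-term.
\end{itemize}
We write $p\nvdash\xi$ for $\neg(p\vdash\xi)$, and $p\wk\xi$ for $\neg\neg(p\vdash\xi)$. A \emph{stage} is a context $p$ with $p\nvdash\bot$.
\end{dfn}

Valued variables stand for standard objects; tests account for the standard objects that have not been named yet. The essential point is that $p\vdash\xi$ has the form $\exists z\,A$, with $A\in\Delta_0(\Gamma)$.

\begin{itemize} \item[] \textbf{Notation.} We write $p+y$ for $p$ with a new variable $y$ that has no value; $p+\Phi$ for $p$ with the formula $\Phi$ added; and $p_w$ for $p$ with its valuation extended to the test $w$. The empty context is $\emptyset$.
\end{itemize}

\begin{lem}\label{lem:reflection}
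For each sentence $\theta$ of $\mathcal L_\DD$, the theory $\TT$ proves $(\emptyset\vdash\theta)\to\theta$. Hence $\BB$ proves that $\emptyset$ is a stage.
\end{lem}
\begin{proof}
This is the usual reflection argument \cite{kl}, carried out in $\TT$. Suppose $\theta$ is derivable from $\TT_\DD$ and some $w$-facts. By cut elimination, it has a derivation consisting of substitution instances of subformulae of finitely many formulae, fixed in advance. Truth of such an instance under a valuation is defined by a case distinction, using the evaluation of terms. By induction on the derivation, each sequent is true under all valuations of its free variables. The hypotheses are true under $w$, so $\theta$ holds.

For $\theta\equiv\bot$, the conclusion is equivalent to the universal closure of a formula in $\Delta_0(\Gamma)$, and that is an axiom of $\BB$.
\end{proof}

\begin{lem}\label{lem:structure}
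\begin{enumerate}[label=(\alph*)]
\item The relations $\vdash$ and $\wk$ persist to extensions, and are closed under intuitionistic consequence. Moreover, $p+\theta\vdash\xi$ iff $p\vdash\theta\to\xi$; and $p+y\vdash\xi(y)$ iff $p\vdash\forall x\,\xi(x)$.
\item If $w$ is a test for $p$, and $\xi$ is over $p$, then $p_w\vdash\xi$ iff $p\vdash\xi$.
\item If $p+y+\hyper(y)\vdash\xi(y)$, then $p_w\vdash\xi(s)$ for some test $w$ and some $w$-term $s$.
\end{enumerate}
\end{lem}
\begin{proof}
Finitely many tests can be merged into one, after renaming their new variables; and a test can be merged with the valuation of an extension. This gives the first sentence of (a). The second is the deduction theorem and generalisation: $y$ has no value, so it occurs in none of the hypotheses. For (b), note that a test for $p_w$ is also a test for $p$.

For (c), the derivation uses a test $w$, and finitely many hypotheses $t_1\in y,\ldots,t_k\in y$, where the $t_i$ are $w$-terms. Substitute $s:=\langle t_1,\ldots,t_k\rangle$ for $y$ throughout. These hypotheses become consequences of $\TT_\DD$, and the others do not change.
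\end{proof}

\subsection{The forcing relation}

From now on, $p,q,r$ range over stages. If $U$ is a property of stages which persists to extensions, we say that $U$ \emph{covers} $p$ when
\[ \text{for all } q\sqsubseteq p\text{ and all }\delta\text{ over }q\text{ with }q\nvdash\delta,\text{ there is }r\sqsubseteq q\text{ with }r\nvdash\delta\text{ and }U(r). \]
In other words, $U$ can always be reached without giving up any prescribed unprovable formula. It is immediate that being covered by $U$ persists to extensions, and follows from $U$. Applying the definition twice, with the same $\delta$, we see that covering is transitive, and that the conjunction of two covers is a cover.

\begin{dfn}
To each external formula $\Phi(x)$ we associate an internal formula $p\Vdash\Phi(t)$, where $t$ ranges over tuples of terms over $p$.
\begin{itemize}
\item[$\triangleright$] $p\Vdash t=_0u$ iff $p\wk t=_0u$; and $p\Vdash\bot$ never holds.
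\item[$\triangleright$] $p\Vdash\st(t)$ iff $p$ is covered by the $r$ such that $r\wk t=u$ for a standard term $u$ of $r$.
\item[$\triangleright$] $p\Vdash\Phi\land\Psi$ iff $p\Vdash\Phi$ and $p\Vdash\Psi$.
\item[$\triangleright$] $p\Vdash\Phi\lor\Psi$ iff $p$ is covered by the $r$ such that $r\Vdash\Phi$ or $r\Vdash\Psi$.
\item[$\triangleright$] $p\Vdash\Phi\to\Psi$ iff every $q\sqsubseteq p$ that forces $\Phi$ forces $\Psi$.
\item[$\triangleright$] $p\Vdash\forall x\,\Phi(x)$ iff $q\Vdash\Phi(t)$ for all $q\sqsubseteq p$ and all terms $t$ over $q$.
\item[$\triangleright$] $p\Vdash\exists x\,\Phi(x)$ iff $p$ is covered by the $r$ such that $r\Vdash\Phi(t)$ for some term $t$ over $r$.
\end{itemize}
\end{dfn}

Observe that, for every internal $\theta$,
\begin{equation}\label{eq:local}
\text{if $p$ is covered by the $r$ with $r\wk\theta$, then $p\wk\theta$;}
\end{equation}
for if $p\nvdash\theta$, we can take $q:=p$ and $\delta:=\theta$, and reach a contradiction. Similarly, taking $\delta:=\bot$, no stage is covered by the empty property.

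By induction on $\Phi$, it follows that forcing persists to extensions, and is local: if the stages forcing $\Phi$ cover $p$, then $p\Vdash\Phi$. Every type has a term after we add a valued variable. So we have a sheaf semantics, and intuitionistic logic is sound for it. Another induction shows that $p\wk t=u$ makes $p\Vdash\Phi(t)$ and $p\Vdash\Phi(u)$ equivalent. From this and locality, we get the semantics of the external quantifiers:
\begin{itemize}
\item[$\triangleright$] $p\Vdash\forallst x\,\Phi(x)$ iff $q\Vdash\Phi(t)$ for all $q\sqsubseteq p$ and all standard terms $t$ of $q$;
\item[$\triangleright$] $p\Vdash\existst x\,\Phi(x)$ iff $p$ is covered by the $r$ that force $\Phi(t)$ for a standard term $t$ of $r$.
\end{itemize}

The next two lemmata identify the standard and the internal world of the model.

\begin{lem}\label{lem:standard}
For each internal formula $\varphi(x)$, and standard terms $t$ of $p=(X,v,\Theta)$,
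\[ p\Vdash\varphi^\st(t)\qquad\text{if and only if}\qquad\varphi(t^v)\;. \]
\end{lem}
\begin{proof}
By induction on $\varphi$. An equation between standard terms, or its negation, is a $v$-fact, according to whether it is true; since $p$ is a stage, this settles the atomic case. By the induction hypothesis, whether a subformula is forced does not depend on the stage, which settles $\land$ and $\to$.

If $p$ forces a disjunction, we apply the definition of cover with $\delta:=\bot$, and obtain a stage forcing one of the disjuncts; that disjunct is then true. The converse is trivial. The same argument shows that if $p$ forces $\existst x\,\psi^\st(x)$, then $\exists x\,\psi(x)$; and it is clear that $\forall x\,\psi(x)$ makes $p$ force $\forallst x\,\psi^\st(x)$.

For the two remaining implications, let $a$ be any object. By Lemma \ref{lem:structure}.(b), we can add to any stage a new variable with value $a$, without changing which formulae over it are provable. This variable is a standard term, and the induction hypothesis applies to it.
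\end{proof}

\begin{lem}\label{lem:internal}
Let $\theta(x)$ be internal. Assume that $\theta$ is $\lor$-free, or that $\LLPO(\Gamma)$ holds. Then, for terms $t$ over $p$,
\[ p\Vdash\theta(t)\qquad\text{if and only if}\qquad p\wk\theta(t)\;. \]
\end{lem}
\begin{proof}
By induction on $\theta$; atomic formulae and $\land$ are immediate. For $\to$ and $\forall$, the implication from right to left follows from Lemma \ref{lem:structure}.(a). For $\lor$ and $\exists$, the implication from left to right follows from (\ref{eq:local}). Four implications remain.
\begin{enumerate}[label=(\roman*)]
\item Let $p\Vdash\theta\to\xi$, and suppose $p\nvdash\theta\to\xi$. Then $p+\theta\nvdash\xi$, so $p+\theta$ is a stage. It forces $\theta$, but not $\xi$; a contradiction.

\item Let $p\Vdash\forall x\,\theta(x)$, and suppose $p\nvdash\forall x\,\theta(x)$. Then $p+y$ is a stage that does not force $\theta(y)$; a contradiction.

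\item Let $p\wk\exists x\,\theta(x)$, and $q\sqsubseteq p$ with $q\nvdash\delta$. Put $r:=q+y+\theta(y)$. If $r\vdash\delta$, then $q\vdash\exists x\,\theta(x)\to\delta$, hence $q\wk\delta$, which is absurd. So $r\nvdash\delta$, and $r$ forces $\theta(y)$.

\item Let $p\wk\theta\lor\xi$, and $q\sqsubseteq p$ with $q\nvdash\delta$. It cannot be that both $q+\theta\vdash\delta$ and $q+\xi\vdash\delta$. These are existential statements, with matrices in $\Delta_0(\Gamma)$. By $\LLPO(\Gamma)$, either $q+\theta\nvdash\delta$ or $q+\xi\nvdash\delta$, and we have found the required $r$. \qedhere
\end{enumerate}
\end{proof}

\subsection{The nonstandard principles}

In this subsection, we assume $\LLPO(\Gamma)$; it is only used through Lemma \ref{lem:internal}.

\begin{prop}\label{prop:base}
The axioms of $\TT_\st+\TP(\Gamma)$ that occur in $\DD$ are forced.
\end{prop}
\begin{proof}
The internal axioms follow from $\TT_\DD$, so Lemma \ref{lem:internal} applies. Standard terms include the closed terms and are closed under application; this gives the axioms for $\st$.

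Suppose $p$ forces the premises of external induction for $\Phi$. By induction in $\BB$, it forces $\Phi$ at every numeral. If $t$ is a standard term of type $0$ of some $q\sqsubseteq p$, the equation between $t$ and the numeral of its value is a fact; so $q\Vdash\Phi(t)$.

Let $\gamma\in\Gamma_\DD$, and let $t$ be standard terms of $p$. Since $\gamma(t^v)$ is decidable, either $\gamma(t)$ or its negation is a $v$-fact. Thus $p\wk\gamma(t)$ iff $\gamma(t^v)$. By Lemmata \ref{lem:standard} and \ref{lem:internal}, this is transfer for $\gamma$.
\end{proof}

Note that a stage containing the formula $\forallst z\,\theta(z)$ forces it.

\begin{prop}\label{prop:os}
The principle $\OS$ is forced.
\end{prop}
\begin{proof}
Let $p\Vdash\forallst s\,\theta(s)$, and $q\sqsubseteq p$ with $q\nvdash\delta$. Put $r:=q+y+\hyper(y)+\theta(y)$; it suffices to show that $r\nvdash\delta$. If $r\vdash\delta$, then Lemma \ref{lem:structure}.(c) gives a test $w$ and a $w$-term $s$ with $q_w\vdash\theta(s)\to\delta$. But $q_w$ is a stage extending $p$, and $s$ is one of its standard terms, so $q_w\wk\theta(s)$. Hence $q_w\wk\delta$, contradicting Lemma \ref{lem:structure}.(b).
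\end{proof}

\begin{prop}\label{prop:us}
Assume $\MP(\Gamma)$. Then $\US$ is forced.
\end{prop}
\begin{proof}
Let $p\Vdash\forall s\,(\hyper(s)\to\theta(s))$, and $q\sqsubseteq p$ with $q\nvdash\delta$. Put $c:=q+y+\hyper(y)$. If $c\nvdash\theta(y)$, then $c$ is a stage which forces $\hyper(y)$ and not $\theta(y)$. So $c\wk\theta(y)$, and by $\MP(\Gamma)$ we have $c\vdash\theta(y)$. Lemma \ref{lem:structure}.(c) now gives a test $w$ and a $w$-term $s$ with $q_w\vdash\theta(s)$. Since $q_w\nvdash\delta$, we can take $r:=q_w$.
\end{proof}

\begin{prop}\label{prop:sp}
Assume $\WKL(\Gamma)$. Then $\SP$ is forced.
\end{prop}
\begin{proof}
Let $f$ be a term over $p$, and suppose $p$ forces the formula $\beta:=\forall n\,(fn=0\lor fn=1)$. Let $q\sqsubseteq p$ with $q\nvdash\delta$. For a binary sequence $s$, let $q[s]$ be $q$ together with the equations $fi=s_i$, for $i<|s|$, written with numerals. Let $A(s,z)$ say that $z$ is \emph{not} a pair of a test and a derivation witnessing $q[s]\vdash\delta$.

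We check the premise of $\WKL(\Gamma)$. Its matrix is decidable, so suppose it fails for some $n$ and $t$. Then $q[s]\vdash\delta$ for every $s\in2^n$. Merging the tests and distinguishing $2^n$ cases, we get $q\vdash\beta\to\delta$, which is absurd because $q\wk\beta$. So there is a binary $g$ such that $q[\bar gm]\nvdash\delta$ for all $m$.

Let $r$ be obtained from $q$ by adding a variable $y$ with value $g$, and the formula $\forallst n\,(fn=yn)$. Suppose $r\vdash\delta$, with test $w$. The derivation uses finitely many hypotheses $fu=yu$, where the $u$ are $w$-terms; let $m$ exceed all their values. If $u$ has value $i$, then $u=i$, and the equation giving the value of $yi$, are $w$-facts. So $fu=yu$ follows from $w$-facts and the equations of $q[\bar gm]$. Since $w$ is also a test for $q[\bar gm]$, we get $q[\bar gm]\vdash\delta$, a contradiction. Therefore $r\nvdash\delta$, and $r$ forces that the standard term $y$ is a standard part of $f$.
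\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One direction is Proposition \ref{prop:lower}. For the other, let $\DD$ be a derivation of $\varphi^\st$. By Lemma \ref{lem:reflection}, $\emptyset$ is a stage. By Propositions \ref{prop:base}--\ref{prop:sp}, the theory on the right proves $\emptyset\Vdash\varphi^\st$; so it proves $\varphi$, by Lemma \ref{lem:standard}.
\end{proof}

Since $\TT$ is arbitrary, the theorem shows that internal assumptions reach the standard world only through universal sentences. The model also tells us what passes in the other direction. Call a sentence \emph{existential} if it has the form $\exists z\,A$, with $A\in\Delta_0(\emptyset)$.

\begin{cor}[Interpolation]
Let $\varphi$ and $\theta$ be internal sentences. Then $\TT_\st+\OS+\US\vdash\varphi^\st\to\theta$ if and only if there is an existential sentence $\sigma$ such that
\[ \BB(\TT)+\LLPO^\omega+\MP^\omega\vdash\varphi\to\sigma\qquad\text{and}\qquad\TT\vdash\sigma\to\theta\;. \]
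\end{cor}
\begin{proof}
If there is such a $\sigma$, use Proposition \ref{prop:lower} and $\sigma^\st\to\sigma$. Conversely, given a derivation, let $\sigma$ be the sentence $\emptyset\vdash\theta$. From $\varphi$ we get $\emptyset\Vdash\theta$, hence $\emptyset\wk\theta$, hence $\sigma$ by $\MP^\omega$. The other implication is Lemma \ref{lem:reflection}.
\end{proof}

\section{Herbrandisation}\label{sec:herb}

\subsection{Calculability}

In \cite[Section 4]{hb}, nonstandard arithmetic is \emph{de-herbrandised} by restricting all internal schemata to $\lor$-free formulae. The predicate $\st(x)$ can then be read as Lifschitz's ``$x$ is calculable''. Let $\TT^\lor_\st$ be like $\TT_\st$, except that its internal axioms are only the $\lor$-free theorems of $\TT$; and let $\OS_\lor$ and $\US_\lor$ be the restrictions of $\OS$ and $\US$ to $\lor$-free formulae. If $\TT$ is classical, then $\TT^\lor_\st$ contains all of its theorems, with disjunction defined by De Morgan's law.

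\begin{thm}\label{thm:uniform}
Let $\varphi$ be an internal sentence.
\begin{enumerate}[label=(\alph*)]
\item $\TT^\lor_\st+\OS_\lor\vdash\varphi^\st$ if and only if $\BB(\TT)\vdash\varphi$.
\item $\TT^\lor_\st+\US_\lor\vdash\varphi^\st$ if and only if $\BB(\TT)+\MP^\omega\vdash\varphi$. The same holds with $\OS_\lor$ added on the left.
\end{enumerate}
\end{thm}
\begin{proof}
From left to right, we use the model of Section \ref{sec:forcing}, with $\Gamma$ empty. Lemma \ref{lem:internal} is now applied only to $\lor$-free formulae, so $\LLPO^\omega$ is not needed.

For the converse, we cannot assume that numbers below a standard number are standard. Let $A^N$ be the G\"odel--Gentzen translation of $A\in\Delta_0(\emptyset)$; it is $\lor$-free, and equivalent to $A$ in $\TT$. We claim that, for standard parameters, $A^\st$ is decidable and equivalent to $A^N$. Equality of standard numbers is decidable by external induction, and the connectives preserve the claim. For bounded quantifiers, use external induction on the bound, with the $\lor$-free theorems
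\[ \forall i<\mathrm Sn\,\theta(i)\leftrightarrow\big(\forall i<n\,\theta(i)\big)\land\theta(n)\;. \]
The relativised axioms of $\BB(\TT)$ follow. The proof of $\MP^\omega$ in Proposition \ref{prop:lower} also goes through, if we apply $\US_\lor$ to $(\exists x\in s\,A(x))^N$.
\end{proof}

Adding the single axiom $\forall n\,(n=0\lor\neg\,n=0)$ to $\TT^\lor_\st$ makes disjunction definable from $\exists$, and gives back $\TT_\st$. Comparing Theorems \ref{thm:main} and \ref{thm:uniform}, we see that the standard cost of this axiom, in the presence of overspill, is exactly $\LLPO^\omega$. Infinite numbers are harmless, as long as we do not claim to decide their properties.

\subsection{The nonstandard Dialectica system}

Let $\mathrm H$ be $\EHA_\st+\OS+\US$ together with the three remaining characteristic principles of nonstandard Dialectica: $\mathsf{NCR}$, $\mathsf{HAC}^\st$ and $\mathsf{HIP}_{\forallst}$ \cite[Section 2.2]{hb}. The last two imply the relativisations of
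\begin{align*}
\mathsf{HAC}:&\quad\forall x\,\exists y\,\varphi(x,y)\to\exists f\,\forall x\,\exists y\in fx\,\varphi(x,y)\;,\\
\mathsf{HIP}:&\quad(\forall x\,A(x)\to\exists y\,\varphi(y))\to\exists s\,(\forall x\,A(x)\to\exists y\in s\,\varphi(y))\;,
\end{align*}
where $\varphi$ is arbitrary and $A\in\Delta_0(\emptyset)$. We will use the following case of the soundness theorem of \cite{bbs,hb}: if $\mathrm H\vdash\existst x\,\forallst y\,\theta(x,y)$, then there is a closed term $s$ such that $\EHA\vdash\forall t\,\exists x\in s\,\forall y\in t\,\theta(x,y)$.

For this system no forcing is needed. A normal form, similar to that of the bounded functional interpretation \cite{fo}, does the work.

\begin{thm}\label{thm:H}
For every internal sentence $\varphi$, we have $\mathrm H\vdash\varphi^\st$ if and only if $\varphi$ is provable in
\[ \mathrm S:=\BB(\EHA)+\LLPO^\omega+\MP^\omega+\mathsf{HAC}+\mathsf{HIP}\;. \]
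\end{thm}
\begin{proof}
By Proposition \ref{prop:lower}, $\mathrm H$ proves the relativisation of every theorem of $\mathrm S$. For the converse, first note that $\mathrm S$ proves
\begin{equation}\label{eq:swap}
\exists x\in s\,\forall y\,A(x,y)\leftrightarrow\forall t\,\exists x\in s\,\forall y\in t\,A(x,y)\;.
\end{equation}
Indeed, suppose $\forall t\,\exists i\le k\,\forall y\in t\,A(s_i,y)$. Applying this to concatenations $t\cdot t'$, and using $\LLPO^\omega$, we find that either $\forall y\,A(s_k,y)$, or $\forall t\,\exists i<k\,\forall y\in t\,A(s_i,y)$. So (\ref{eq:swap}) follows by induction on $k$.

Next, every formula is equivalent in $\mathrm S$ to one of the form $\exists x\,\forall y\,A$. Such formulae are clearly closed under $\land$ and $\exists$; under $\lor$, with an extra numerical witness for the choice of disjunct; and under $\forall$, by $\mathsf{HAC}$ and (\ref{eq:swap}). By $\mathsf{HIP}$ and (\ref{eq:swap}), the implication $\exists x\,\forall y\,A\to\exists u\,\forall z\,B$ is equivalent to
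\[ \forall x\,\exists s\,\forall t\,(\forall y\,A\to B')\;,\qquad\text{where }B':=\exists u\in s\,\forall z\in t\,B\;. \]
By $\MP^\omega$, the formula in brackets is equivalent to $\exists y\,(A\to B')$, and we are back to the previous cases.

Now let $\mathrm H\vdash\varphi^\st$, and $\mathrm S\vdash\varphi\leftrightarrow\exists x\,\forall y\,A$. Then $\mathrm H\vdash\existst x\,\forallst y\,A$. By soundness, the right-hand side of (\ref{eq:swap}) is provable in $\EHA$ for a closed $s$, so it is an axiom of $\mathrm S$. Hence $\mathrm S\vdash\varphi$.
\end{proof}

\section{Arithmetic and analysis}\label{sec:arith}

In this section, $\TT$ is either $\EHA$ or $\EPA$. We will see that, for first order sentences, the higher types can be eliminated from the answer.

\subsection{The hierarchy of transfer principles}

Let $\Gamma_n$ consist of the first order prenex formulae in $\Sigma_k$ or $\Pi_k$, for $k\le n$. Let $\HA_n$ be Heyting arithmetic with the excluded middle for $\Gamma_n$; and let $\LLPO_{n+1}$ and $\MP_{n+1}$ be the first order instances of $\LLPO(\Gamma_n)$ and $\MP(\Gamma_n)$. Over $\HA_n$, these are the principles $\Sigma^0_{n+1}$-LLPO and $\Sigma^0_{n+1}$-DNE of \cite{abhk}. For $n=0$, transfer is provable, and we have the usual $\HA$, $\LLPO$ and $\MP$. By $\neg\neg\LLPO$, we mean the double negations of the universal closures of the instances of $\LLPO$; similarly for $\neg\neg\LLPO^\omega$.

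\begin{lem}\label{lem:terms}
The theory $\BB(\TT,\Gamma_n)$ is conservative over $\HA_n$. This remains true if we add any of $\LLPO(\Gamma_n)$, $\MP(\Gamma_n)$ and, for $n=0$, $\neg\neg\LLPO^\omega$ to the former, and their first order instances to the latter.
\end{lem}
\begin{proof}
A given derivation lies in a sublanguage with finitely many types and constants. Interpret its variables as ranging over the closed terms of this sublanguage, and application as formal application.

Each closed term denotes a hereditarily effective operation \cite[2.4.11]{troelstra}. As there are finitely many types and constants, $\HA$ proves this by induction on terms. So there is a provably total recursive function giving the value of a closed term of type $0$; we interpret $=_0$ as equality of values. Terms of type $0$ with the same value are interchangeable, and every number is the value of its numeral. Hence first order formulae keep their meaning, and induction holds.

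Up to the provably total evaluation function, a formula in $\Delta_0(\Gamma_n)$ becomes a first order formula of the same kind. Its universal closure, if provable in $\EPA$, holds in the hereditarily effective operations, provably in Peano arithmetic; in particular, it holds of closed terms. By the negative translation, and the decidability of all subformulae of the matrix, it is provable in $\HA_n$. Finally, quantifiers over closed terms are quantifiers over decidable sets of numbers, so the additional schemata reduce to their first order instances.
\end{proof}

\begin{thm}\label{thm:hierarchy}
The first order sentences $\varphi$ such that $\varphi^\st$ is provable in a system on the left are exactly the theorems of the system on the right:
\begin{center}
\begin{tabular}{l|l}
$\TT^\lor_\st+\OS_\lor$ & $\HA$\\
$\TT^\lor_\st+\OS_\lor+\US_\lor$ & $\HA+\MP$\\
$\TT_\st+\TP(\Gamma_n)+\OS$ & $\HA_n+\LLPO_{n+1}$\\
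$\TT_\st+\TP(\Gamma_n)+\OS+\US$ & $\HA_n+\LLPO_{n+1}+\MP_{n+1}$
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:uniform} with Lemma \ref{lem:terms}.
\end{proof}

Taking the union over $n$, we recover the fact that full transfer gives Peano arithmetic \cite{mp}.

\subsection{Weak K\"onig's lemma and standard parts}

Let $\EL$ be elementary intuitionistic analysis \cite[1.9.10]{troelstra}. It has variables for numbers and functions, $\lambda$-abstraction, primitive recursion, induction for all formulae, and quantifier-free choice from numbers to numbers. Let $\WKL$ state that every infinite binary tree, given by its characteristic function, has a path. In $\EL$, we allow function parameters in $\MP$.

\begin{cor}\label{cor:harrington}
The first order theorems of $\EL+\WKL$ are exactly those of $\HA+\LLPO$. The first order theorems of $\EL+\WKL+\MP$ are exactly those of $\HA+\LLPO+\MP$.
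\end{cor}
\begin{proof}
It is well known that $\WKL$ implies $\LLPO$ \cite{ishihara}. For the converse, by Theorem \ref{thm:hierarchy} it suffices to interpret $\EL+\WKL$ in $\EHA_\st+\OS$, with numbers read as standard numbers.

Let the function variables range over all $f:0\to0$, standard or not, such that $\forallst n\,\st(fn)$. By external induction, these are closed under the term formation of $\EL$, and satisfy its induction schema.

Suppose $\forallst x\,\existst y\,A(x,y)$, with $A$ quantifier-free. By $\OS$, there is a number $K$ above all standard ones. Let $fx$ be the least $y\le K$ with $A(x,y)$, or $0$ if there is none. For standard $x$, the value $fx$ lies below a standard witness, so it is standard. This gives quantifier-free choice.

If a tree has nodes of every standard length, then $\mathsf I$ gives a binary $f$ whose initial segments of standard length are all in the tree. This gives $\WKL$. Finally, $\US$ gives $\MP$: from $\neg\neg\existst x\,(fx=0)$, we obtain a standard $s$ with $\neg\neg\exists x\in s\,(fx=0)$, and this formula is decidable.
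\end{proof}

\begin{cor}
Adding $\SP$ to $\TT_\st+\OS$, or to $\TT_\st+\OS+\US$, yields no new theorems $\varphi^\st$ with $\varphi$ first order.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main} and Corollary \ref{cor:harrington}, it suffices to interpret $\BB(\TT)+\LLPO^\omega+\WKL^\omega$ in $\EL+\WKL$, in such a way that $\MP^\omega$ follows from $\MP$. Repeat the proof of Lemma \ref{lem:terms}, now letting the objects be terms with finitely many function parameters. They are evaluated in the hereditarily effective operations relative to these parameters.

The truth value of a bounded formula $A(z)$ is found by a finite computation, which consults finitely many values of the parameters of $z$. Replacing those parameters by closed terms for finite tables, we obtain a \emph{closed} term $z'$ such that $A(z')$ has the same truth value. So, in the three schemata, the quantifiers in front of bounded formulae may be restricted to an enumeration $z_0,z_1,\ldots$ of closed terms. This reduces $\LLPO^\omega$ and $\MP^\omega$ to their versions in $\EL$. For $\WKL^\omega$, apply $\WKL$ to the tree of those $s$ such that $A(\bar sm,z_j)$ for all $m\le|s|$ and $j<|s|$. The path is a function, hence an object of the model.
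\end{proof}

\subsection{Underspill without overspill}

Underspill cannot produce an infinite number, but it does imply that there cannot fail to be one. This leaves a trace on the standard numbers.

\begin{thm}\label{thm:us}
For every first order sentence $\varphi$,
\[ \EHA_\st+\US\vdash\varphi^\st\qquad\text{if and only if}\qquad\HA+\MP+\neg\neg\LLPO\vdash\varphi\;. \]
\end{thm}

We will modify the model of Section \ref{sec:forcing}, with $\TT=\EHA$ and $\Gamma$ empty. Call a formula \emph{negative} if it is built from equations and $\bot$ by $\land$, $\to$ and $\forall$. The sequence axiom of $\EHA$ follows, by induction, from negative statements about the length and the tail of a sequence, and the other axioms besides induction are negative. So we can take $\TT_\DD$ to consist of induction axioms and negative sentences. Call a stage \emph{basic} if all its variables have values and it contains no formulae.

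\begin{lem}\label{lem:slash}
For fixed $\theta$ and $\xi$, the theory $\BB(\EHA)$ proves the following. Let $q$ be basic, and let the parameters be terms over $q$. If $q\vdash\theta\lor\xi$, then $q\vdash\theta$ or $q\vdash\xi$. If $q\vdash\exists x\,\theta(x)$, then $q_w\vdash\theta(t)$ for some test $w$ and $w$-term $t$.
\end{lem}
\begin{proof}
We use the Aczel slash \cite[3.1]{troelstra}. Fix the test $w$ of the given derivation, enlarged so that each type has a $w$-term. In this proof, \emph{provable} means derivable from $\TT_\DD$ and the $w$-facts. Define, for formulae with variables in $\dom w$:
\begin{itemize}
\item[$\triangleright$] an equation is slashed if it is true under $w$, and $\bot$ is not slashed;
\item[$\triangleright$] a conjunction is slashed if both parts are, and a disjunction if one part is;
\item[$\triangleright$] $\alpha\to\beta$ is slashed if it is provable, and $\beta$ is slashed whenever $\alpha$ is;
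\item[$\triangleright$] $\forall x\,\alpha(x)$ is slashed if it is provable, and $\alpha(t)$ is slashed for all $w$-terms $t$;
\item[$\triangleright$] $\exists x\,\alpha(x)$ is slashed if $\alpha(t)$ is slashed for some $w$-term $t$.
\end{itemize}
Slashed formulae are provable. Provable equations are true, because $q$ is a stage; so, by induction on formulae, provable negative formulae are slashed. The induction axioms are slashed by induction in $\BB$: every $w$-term of type $0$ is provably equal to a numeral, and the slash respects such equalities.

As in Lemma \ref{lem:reflection}, we may take the derivation to be cut-free, so that a single formula expresses the slash for all formulae in it. By induction on the derivation, with $w$-terms substituted for its other free variables, the conclusion is slashed. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:us}]
The proof of Markov's principle in Proposition \ref{prop:lower} does not need $\OS$ when $\Gamma$ is empty. Taking $\theta:=\bot$ in $\US$, we get $\neg\neg\exists K\,\forallst n\,(n\le K)$. So, for the implication from right to left, it is enough to derive relativised $\LLPO$ from the existence of such a $K$.

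Suppose $\forallst x,y\,(A(x)\lor B(y))$, and decide whether there is $x\le K$ such that $\neg A(x)$ and $\forall y\le x\,B(y)$. If there is, then $B(y)$ holds for all standard $y$: a counterexample would lie above $x$, and make $x$ standard. If there is not, then $A(x)$ holds for all standard $x$: a counterexample would give a standard $y\le x$ with $\neg B(y)$.

For the other implication, let $\lambda$ be the universal closure of the instance of $\LLPO^\omega$ used in Lemma \ref{lem:internal}.(iv). We work in $\BB(\EHA)+\MP^\omega+\neg\neg\lambda$. Call a stage \emph{admissible} if it is basic or $\lambda$ holds, and restrict all quantifiers over stages, in the definitions of covering and forcing, to admissible ones.

Adding valued variables preserves admissibility. So the general properties of forcing, and Lemma \ref{lem:standard}, are proved as before. In items (i) and (ii) of Lemma \ref{lem:internal}, we are deriving a contradiction; hence we may assume $\lambda$, and all stages are admissible. In items (iii) and (iv), we are given an admissible $q$. If $\lambda$ holds, the old argument applies. If $q$ is basic, $\MP^\omega$ turns $\wk$ into $\vdash$, and Lemma \ref{lem:slash} gives the required $r$, which is again basic.

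Thus Lemma \ref{lem:internal} holds for all internal formulae, and Proposition \ref{prop:base} follows. In Proposition \ref{prop:us}, the context $c$ is used as a stage only in deriving a contradiction, and $q_w$ is admissible; so $\US$ is forced. We conclude $\varphi$ by Lemma \ref{lem:standard}, and apply Lemma \ref{lem:terms}.
\end{proof}

Finally, we answer the independence question of \cite[Section 5]{hb}. That overspill does not imply underspill over $\EHA_\st$ was noted there, by means of Herbrand realisability.

\begin{prop}
Neither of $\OS$ and $\US$ implies the other over $\EPA_\st$. Moreover, $\US$ does not imply $\OS$ even in the presence of full transfer and a nonstandard number.
\end{prop}
\begin{proof}
By \cite{abhk}, $\HA+\LLPO$ does not prove $\MP$. So, by Theorem \ref{thm:hierarchy}, $\OS$ does not imply $\US$.

For the rest, let $M$ be the full set-theoretic type structure; $M_0$ an ultrapower of $M$ by a nonprincipal ultrafilter on $\mathbb N$; and $M_1$ an $|M|^+$-saturated elementary extension of $M_0$. Consider the Kripke model with nodes $M_0\le M_1$, where $\st$ holds of the elements of $M$ at both nodes. Internal formulae are forced just when they are true, and $\varphi^\st$ is forced just when $\varphi$ is true in $M$. So $\EPA_\st$ and full transfer hold, and there is a nonstandard number.

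Suppose a node forces $\forall s\,(\hyper(s)\to\theta(s))$. If no standard $s$ satisfied $\theta$, the conditions $\neg\theta(s)$ and $x\in s$, for $x$ standard, would be finitely satisfiable, and hence realised in $M_1$; which is impossible. So $\US$ holds. On the other hand, a sequence in $M_0$ is represented by countably many finite sequences, and so has only countably many standard entries. Thus, at the root, no $s$ of type $(0\to0)^*$ satisfies $\hyper(s)$, and $\OS$ fails.
\end{proof}

\section{Conclusions and directions for future work}

The links between nonstandard and nonconstructive principles found in \cite{hb} turn out to be exact. We see three lessons in this.

\begin{enumerate}
\item \emph{Infinitesimals have a definite price.} A proof with overspill, underspill and standard parts, which is intuitionistic about standardness, can be replaced by an ordinary proof from $\LLPO^\omega$, $\MP^\omega$ and $\WKL^\omega$; and conversely.
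\item \emph{The internal logic hardly matters.} Once overspill is present, one can reason about internal formulae with any classical axioms. Only their universal consequences reach the standard world, unless transfer is assumed.
\item \emph{Herbrandisation is $\LLPO$.} Classical arithmetic with a calculability predicate and overspill contains Heyting arithmetic faithfully. Making equality decidable for all numbers adds exactly $\LLPO$.
\end{enumerate}

Some cases are not covered by our results. Theorem \ref{thm:H} describes the standard content of $\mathrm H$ in the language of finite types, but we have no axiomatisation of its first order part; Lemma \ref{lem:terms} does not apply, since the closed terms do not validate choice. Our model does not validate $\mathsf{NCR}$, and we do not know whether this principle, added to overspill alone, has new standard consequences. A model with finite covers, closer to Moerdijk's topos, may be the right tool for this. Lastly, Theorem \ref{thm:us} is about first order sentences: its proof gives the upper bound $\BB(\EHA)+\MP^\omega+\neg\neg\LLPO^\omega$ in all finite types, but we do not know whether that bound is attained.

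\end{document}
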